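\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,palatino,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\bmm}{b^{\mathbf m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

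\title{A $b^{\mathbf m}$-symplectic slice theorem for proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, near an arbitrary orbit, the proper Lie group actions that preserve a $b^{\mathbf m}$-symplectic structure, with poles of any order along a normal crossing divisor. Each action is isomorphic to an explicit model of Marle--Guillemin--Sternberg type, and we determine when two models are isomorphic. Of the hypotheses in the $b$-symplectic slice theorem of Braddell, Kiesenhofer and Miranda, only properness remains.
\end{abstract}

\maketitle

\section{Introduction}

Near a fixed point, an action of a compact Lie group is linear in suitable coordinates \cite{bochner}. Palais \cite{palais} proved the corresponding result for the orbits of a proper action: a neighbourhood of an orbit is determined by the isotropy group and its representation on the normal space. When the action preserves a symplectic form, one asks for a model of the form as well. Marle \cite{marle} and Guillemin and Sternberg \cite{GS} found this model for Hamiltonian actions. Benoist \cite{benoist} and Ortega and Ratiu \cite{OR} extended it to actions without a moment map.

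On a $b$-symplectic manifold the form has a simple pole along a hypersurface $Z$ \cite{GMP}. Fixed points and toric actions on these manifolds were studied in \cite{GMPS}, and the slice theorem is due to Braddell, Kiesenhofer and Miranda \cite{BKM}. They consider an effective action of a compact connected group. They assume that $Z$ is compact and connected and has a compact symplectic leaf, and that the action is transverse to the leaves of $Z$ and Hamiltonian along a leaf. Their conclusion is that, up to finite covers, the group is a product $S^1\times H$ and a neighbourhood of an orbit in $Z$ is the product of a $b$-symplectic cylinder with the symplectic model for $H$.

Matveeva and Miranda \cite{MM} extended the slice theorem to the $b^m$-symplectic manifolds of Scott \cite{scott}, where the pole has order $m$. They work mainly with Hamiltonian actions of compact groups whose highest modular weight is non-zero. The resulting reduction theory was recently extended to non-free actions in \cite{BDM}. For simple poles with normal crossings, toric actions were classified in \cite{GLPR}, and Lin, Loizides, Sjamaar and Song \cite{LLSS} gave a normal form near a regular zero fibre of a moment map. Crossings of poles of higher order occur in \cite{HSS}. Finally, Francis \cite{francis} and Bischoff, del Pino and Witte \cite{BPW} showed that a structure which is locally one of Scott's may have holonomy along $Z$.

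In this article we prove a slice theorem for all of these structures, which we call \emph{$\bmm$-symplectic} (Definition \ref{def:bm}). It holds at every orbit of every proper action, and it comes with a complete set of invariants. For comparison, we first recall the symplectic statement \cite{benoist,OR}. Throughout, $\theta$ is the left-invariant Maurer--Cartan form of $G$. For a symplectic representation $(V,\omega_V)$ of a group $K$, the map $\Phi:V\to\fk^*$ is given by $\langle\Phi(v),\xi\rangle=\frac12\omega_V(\xi v,v)$.

\begin{theorem}\label{thm:classical}
Let $G$ act properly and symplectically on $(M,\omega)$, and let $z\in M$ have isotropy group $K$ and orbit $\Orb$. Put $\sigma(\xi,\eta)=\omega_z(\xi_M,\eta_M)$, let $\fm$ be a $K$-invariant complement of $\fk$ in $\ker\sigma$, and let
$V=(T_z\Orb)^\omega/(T_z\Orb\cap (T_z\Orb)^\omega)$. Then a neighbourhood of $\Orb$ is equivariantly symplectomorphic to a neighbourhood of the zero section of $G\times_K(\fm^*\times V)$, with the form induced by
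$$\sigma(\theta)-d\langle\nu+\Phi(v),\theta\rangle+\omega_V,\qquad \nu\in\fm^*,\ v\in V.$$
\end{theorem}

The same formula describes the singular case once $\g$ and $\theta$ are enlarged. Suppose that $r$ branches $\{x_i=0\}$ of $Z$ pass through $z$, with poles of orders $m_1,\dots,m_r$. On $N=\R^r$ consider the space of functions
\begin{equation}\label{eq:P}
P=P_1\oplus\dots\oplus P_r,\qquad P_i=\operatorname{span}\{\log|x_i|,\,x_i^{-1},\dots,x_i^{1-m_i}\},
\end{equation}
and let $u(x)\in P^*$ be evaluation at $x$. We will see that the action of $G$ makes $P$ a representation of $\g$. We replace $\g$ and $\theta$ by
\begin{equation}\label{eq:Theta}
\gh=\g\ltimes P^*,\qquad \Theta=(\theta,\ du+\theta\cdot u).
\end{equation}
In the next statement, $\A$ is the sheaf of $\bmm$-vector fields.

\begin{theorem}\label{thm:main}
Let a Lie group $G$ act properly on a $\bmm$-symplectic manifold $(M,\A,\omega)$, preserving $\A$ and $\omega$. Let $z$ be any point of $M$ and $K$ its isotropy group.
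\begin{enumerate}[(i)]
\item The branches through $z$ have admissible defining functions $x_1,\dots,x_r$ which $K$ permutes up to sign. These determine a \emph{slice datum} (Definition \ref{def:datum}). It consists of $K$ and its action on $N$, a homomorphism $a$ from $\g$ to a Lie algebra of jets of vector fields on $N$, the class of a $2$-cocycle $\Sigma$ on $\gh$, and a symplectic representation $V$ of $K$.
\item A neighbourhood of $G\cdot z$ is equivariantly $\bmm$-symplectomorphic to a neighbourhood of the zero section of $G\times_K(N\times\fm^*\times V)$, with the form induced by
\begin{equation}\label{eq:model}
\Sigma(\Theta)-d\langle\nu+\Phi(v),\Theta\rangle+\omega_V .
\end{equation}
The subspace $\fm\subset\gh$ is computed from $a$ and $\Sigma$ in Definition \ref{def:model}.
\item Every slice datum occurs.
\item Two such actions are isomorphic near the orbits of $z$ and $z'$, by a map sending $z$ to $z'$, if and only if their slice data are related by a relabelling of the branches and by substitutions $x_i\mapsto\varphi_i(x_i)$, where $\varphi_i$ is a polynomial of degree at most $m_i$ (Definition \ref{def:equiv}).
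\end{enumerate}
\end{theorem}

The group need not be compact or connected. The action need not be effective, transverse or Hamiltonian, and its generators need not be $\bmm$-vector fields. Nothing is assumed about $Z$ or its leaves. Remark \ref{rem:BKM} recovers the product model of \cite{BKM} under the hypotheses made there. Example \ref{ex:torus} shows that no product model exists in general, even for transverse torus actions with compact leaves.

One may also ask for a slice theorem for the actions which preserve only the Poisson structure $\Pi=\omega^{-1}$. This is a different question, because for poles of higher order $\Pi$ does not determine $\A$.

\begin{theorem}\label{thm:poisson}
\begin{enumerate}[(i)]
\item If all poles are simple, Theorem \ref{thm:main} applies to every proper action preserving $\Pi$, and classifies these actions near an orbit up to equivariant Poisson diffeomorphism.
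\item Suppose that $\A$ is defined by fixed jets of defining functions, as in \cite{scott,HSS}, and that $G$ is compact. After a change of the jets, Theorem \ref{thm:main} applies with $a=0$ to every action preserving $\Pi$. At smooth points of $Z$ it classifies these actions up to equivariant Poisson diffeomorphism.
\item There are two free and proper Poisson actions of $\R$ on a $b^2$-symplectic $\R^4$ which have the same Taylor series along a common orbit and are not Poisson equivalent near it.
\end{enumerate}
\end{theorem}

By (iii), the invariance of $\A$ cannot be omitted from Theorem \ref{thm:main}. At crossings which involve a pole of higher order, and when $a\neq0$, our classification is up to isomorphisms preserving $\A$. We do not determine the coarser Poisson classification in these cases.

The proof uses no global information about $Z$. Its main step is to show that $\Theta$ is a $\bmm$-form satisfying the Maurer--Cartan equation, and that it computes the invariant $\bmm$-cohomology near the orbit. This is an invariant form of the Mazzeo--Melrose theorems of \cite{scott,BPW,HSS}. For one branch, $P$ and the second component of $\Theta$ correspond to the principal representation and to the forms carrying principal parts in \cite{BPW,BW}, and $a$ is an infinitesimal version of the holonomy of \cite{francis,BPW}. The remaining steps follow the classical proof: a linear normal form at $z$, then Moser's path method.

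\section{Preliminaries}

\subsection{$\bmm$-Symplectic geometry}

\begin{definition}\label{def:bm}
A \textbf{$\bmm$-manifold} is a manifold $M$ with a sheaf $\A$ of vector fields, such that every point is the centre of a chart $(x_1,\dots,x_r,y_1,\dots,y_s)$ in which $\A$ is the $C^\infty$-module generated by
\begin{equation}\label{eq:frame}
x_1^{m_1}\partial_{x_1},\ \dots,\ x_r^{m_r}\partial_{x_r},\ \partial_{y_1},\ \dots,\ \partial_{y_s}.
\end{equation}
The number $r\geq0$ and the positive integers $\mathbf m=(m_1,\dots,m_r)$ may depend on the point. Thus $\A$ is the sheaf of sections of a Lie algebroid $A$, whose anchor we denote by $\rho$. A \textbf{$\bmm$-form} is a section of $\Lambda A^*$. A closed non-degenerate $\bmm$-form of degree two is called \textbf{$\bmm$-symplectic}.
\end{definition}

The critical set $Z$, where $\rho$ is not invertible, is locally the union of the \emph{branches} $Z_i=\{x_i=0\}$. The integer $m_i$ is the order of vanishing of $\det\rho$ along $Z_i$. A $\bmm$-form restricts to an ordinary form on the dense set $M\setminus Z$, and identities between $\bmm$-forms can be checked there. In particular, a closed $\bmm$-form $\gamma$ on $M\times[0,1]$ satisfies
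\begin{equation}\label{eq:homotopy}
\gamma|_{t=1}-\gamma|_{t=0}=d\int_0^1\iota_{\partial_t}\gamma\,dt .
\end{equation}
As for any Lie algebroid, the flow of a time-dependent section of $\A$ preserves $\A$.

We will repeatedly \emph{compare determinants}, by which we mean the following. Suppose that $\A'\subset\A$ are generated by frames whose determinants both equal $\prod x_i^{m_i}$ up to a unit. Then the matrix relating the two frames is invertible, so $\A'=\A$.

\begin{definition}
A function $f$ is \textbf{admissible} along $Z_i$ if it vanishes on $Z_i$ and $Xf$ lies in the ideal $(x_i^{m_i})$ for all $X\in\A$. A \textbf{defining system} at $z$ is a list of functions, one for each branch through $z$, each admissible along its branch and with non-zero differential at $z$.
\end{definition}

Admissibility amounts to the vanishing of certain derivatives along $Z_i$. It is therefore preserved by differentiation and integration with respect to parameters.

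\begin{proposition}\label{prop:admissible}
In a chart \eqref{eq:frame} centred at $z$, a germ $f$ is admissible along $Z_i$ if and only if
$$f=\varphi(x_i)+x_i^{m_i}h,\qquad h(z)=0,$$
where $\varphi$ is a polynomial of degree at most $m_i$ with $\varphi(0)=0$. This polynomial is unique. For every defining system $x'$ we have
$$\A=\{X:\ Xx_i'\in({x_i'}^{\,m_i})\text{ for all }i\}$$
near $z$, so $\A$ has the form \eqref{eq:frame} in every chart $(x',y')$.
\end{proposition}

\begin{proof}
If $f$ vanishes on $Z_i$, write $f=\sum_{0<l<m_i}f_lx_i^l+x_i^{m_i}\tilde h$ with $f_l$ independent of $x_i$. Admissibility says that each $f_l$ is annihilated by all $\partial_{y_j}$ and by $x_j^{m_j}\partial_{x_j}$ for $j\neq i$, that is, that $f_l$ is constant. Moving the term $\tilde h(z)x_i^{m_i}$ into the polynomial gives the stated expression, which is clearly unique. In the last assertion one inclusion holds by definition, and equality follows by comparing determinants.
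\end{proof}

\subsection{Polar parts}

Let $N=\R^r$ and let $P$ be as in \eqref{eq:P}. The differential identifies $P_i$ with the span of the forms $dx_i/x_i^l$, $1\le l\le m_i$. A germ $f\in P\oplus C^\infty(N)$ at the origin decomposes uniquely as
$$f=f^{\pol}+f^0+f^+,\qquad f^{\pol}\in P,\quad f^0\in\R,\quad f^+\text{ smooth with }f^+(0)=0.$$
Let $\fv$ be the Lie algebra of polynomial vector fields $\sum f_i(x_i)\partial_{x_i}$ with $f_i(0)=0$. Let $\fv_{\mathbf m}$ be the ideal on which each $f_i$ is divisible by $x_i^{m_i}$. The algebra $\fv$ preserves $P\oplus C^\infty(N)$, and $\fv_{\mathbf m}$ maps this space into $C^\infty(N)$. Hence the finite-dimensional Lie algebra
$$\fj=\fv/\fv_{\mathbf m}$$
acts on each $P_i$ by $X\cdot p=(Xp)^{\pol}$. If all $m_i=1$, then $\fj=0$.

A \emph{reparametrization} $\varphi:(N,\mathbf m)\to(N',\mathbf m')$ is a germ of the form $x_i'=\varphi_i(x_{\varpi(i)})$. Here $\varpi$ is a permutation with $m_i'=m_{\varpi(i)}$, and $\varphi_i$ is a polynomial of degree at most $m_i'$ with a simple zero at $0$. It induces an isomorphism $\varphi_*:\fj\to\fj'$, and an isomorphism
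$$\varphi^\sharp:P'\to P,\qquad \varphi^\sharp p=(p\circ\varphi)^{\pol},$$
which intertwines the actions of $\fj'$ and $\fj$. If $\varphi$ is a signed permutation, then $p\circ\varphi$ already lies in $P$.

\subsection{Proper actions}

We put $\xi_M(z)=\frac{d}{dt}\big|_{0}\exp(t\xi)z$, so that $\xi\mapsto-\xi_M$ is a homomorphism of Lie algebras. The left-invariant vector field on $G$ with value $\xi$ at $e$ is $\xi^L$.

We use the slice theorem of Palais in the following form \cite{palais}, \cite[Chapter 2]{DK}. Let $G$ act properly on $M$, so that $K=G_z$ is compact, and let $S$ be a representation of $K$. Let $\tau:(S,0)\to(M,z)$ be a $K$-equivariant germ whose differential is an isomorphism onto a complement of $T_z(G\cdot z)$. Then $[g,s]\mapsto g\tau(s)$ is a diffeomorphism between invariant neighbourhoods of $G/K\subset G\times_KS$ and of $G\cdot z$.

\section{A Maurer--Cartan form along the orbit}\label{sec:MC}

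\begin{definition}
A \textbf{normal datum} $(K,\mathbf m,\varepsilon,a)$ for $G$ consists of a compact subgroup $K$, a list $\mathbf m$ of $r$ positive integers, an action $\varepsilon$ of $K$ on $N=\R^r$ by signed permutations preserving $\mathbf m$, and a $K$-equivariant homomorphism $a:\g\to\fj$ with $a(\fk)=0$.
\end{definition}

Fix a normal datum. We identify $a(\xi)$ with its representative $\sum a_i(\xi)(x_i)\partial_{x_i}$ for which $\deg a_i(\xi)<m_i$. Let $\A_a$ be the sheaf on $G\times N$ generated by
\begin{equation}\label{eq:Aa}
\xi^L+a(\xi)\quad(\xi\in\g),\qquad x_i^{m_i}\partial_{x_i}\quad(1\le i\le r).
\end{equation}
It is invariant under left translations, and under the action $k\cdot(g,x)=(gk^{-1},kx)$ of $K$. The identity component of $K$ acts trivially on $N$. So the generators of this action are the fields $-\xi^L$ with $\xi\in\fk$, and they belong to $\A_a$. On a product of $G\times N$ with another manifold we add all vector fields along the new factor, and keep the notation $\A_a$.

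\begin{proposition}\label{prop:Aa}
Let $W$ be a representation of $K$. Then $\A_a$ makes $G\times N\times W$ and $Y=G\times_K(N\times W)$ into $\bmm$-manifolds, and the $\bmm$-forms on $Y$ are the $K$-basic $\bmm$-forms on $G\times N\times W$. At $o=[e,0,0]$ there is a $K$-equivariant defining system $\hat x$ with
$$\hat x[e,x,w]=x,\qquad (\xi_Y\hat x_i)[e,x,w]=-a_i(\xi)(x_i).$$
\end{proposition}

\begin{proof}
If $m_i=1$, put $\hat x_i=x_i$. If $m_i\geq2$, then $\g$ acts through $a$ on $x_i\R[x_i]/(x_i^{m_i})$, and $d+a(\theta)$ is a flat connection on the trivial bundle over $G$ with this fibre. Near $g_0\in G$, take the flat section with value $x_i$ at $g_0$. Regard it as a function $\hat x_i(g,x)$ which is a polynomial of degree less than $m_i$ in $x_i$. Flatness says that
$$(\xi^L+a(\xi))\hat x_i\in(x_i^{m_i}).$$
Comparing determinants, we see that near a point over $g_0$ the sheaf $\A_a$ is defined by the conditions $X\hat x_i\in(\hat x_i^{m_i})$, one for each branch through that point. So it is a $\bmm$-structure.

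Since $a(\fk)=0$, the $\hat x_i$ are locally constant on the orbits of $K$. They therefore descend locally to $Y$, where they define a $\bmm$-structure. Its algebroid is the quotient of that of $\A_a$ by $K$ and by the generators of $K$, which gives the statement on forms.

Finally, take $g_0=e$. Uniqueness of flat sections gives $\hat x(kgk^{-1},kx)=k\hat x(g,x)$, which is equivariance on $Y$. The last formula is the flatness equation at $e$.
\end{proof}

Through $a$, the algebra $\g$ acts on $P$ and on $P^*$. Define $\gh$ and $\Theta$ by \eqref{eq:Theta}. Thus $\Theta=(\theta,\nabla u)$, where $\nabla=d+\theta\cdot{}$ is a flat connection on the trivial bundle with fibre $P^*$. The group $K$ acts on $\gh$ by automorphisms.

\begin{proposition}\label{prop:Theta}
The form $\Theta$ extends to a $\gh$-valued $\bmm$-form on $G\times N$. It is $G$-invariant and $K$-equivariant, and satisfies
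$$d\Theta+\tfrac12[\Theta,\Theta]=0,\qquad \Theta(\xi^L)=\xi\quad(\xi\in\fk).$$
At $(e,0)$ it is injective, with image
$$\fs=\big\{\big(\xi,\ p\mapsto(Xp)^0\big):\ \xi\in\g,\ X\in\fv\text{ represents }a(\xi)\big\}\subset\gh .$$
\end{proposition}

\begin{proof}
If $X\in\fv$ represents $a(\xi)$, then
$$\Theta(\xi^L+X)=\big(\xi,\ p\mapsto Xp-(Xp)^{\pol}\big).$$
The right-hand side is smooth, and all the fields \eqref{eq:Aa} have the form $\xi^L+X$. This proves that $\Theta$ is a $\bmm$-form, and gives its values on $\fk$ and its image at $(e,0)$. The field $x_i^{m_i}\partial_{x_i}$ annihilates $P_j$ for $j\ne i$. It sends $x_i^{1-m_i}$, or $\log|x_i|$ if $m_i=1$, to a non-zero constant. This proves injectivity. The symmetry properties follow from those of $\theta$ and $u$. The two components of the Maurer--Cartan equation are $d\theta+\frac12[\theta,\theta]=0$ and $\nabla\nabla u=0$.
\end{proof}

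For $\Sigma\in\Lambda^q\gh^*$, let $\Sigma(\Theta)$ be the form $(X_1,\dots,X_q)\mapsto\Sigma(\Theta X_1,\dots,\Theta X_q)$. The Maurer--Cartan equation says that $d(\Sigma(\Theta))=(\delta\Sigma)(\Theta)$, where $\delta$ is the Chevalley--Eilenberg differential.

Let $Q\subset\Lambda\gh^*$ consist of the $K$-invariant cochains which vanish whenever one argument lies in $\fk$ or two arguments lie in the same $P_i^*$. With each $P_i$ placed in degree one,
$$Q=\Big(\Lambda(\g/\fk)^*\otimes\bigotimes_i(\R\oplus P_i)\Big)^K .$$
This is a finite-dimensional subcomplex, since $\delta P_i\subset(\g/\fk)^*\wedge P_i$. Let $\Omega$ be the complex of germs along $G/K$ of $G$-invariant $\bmm$-forms on $G\times_KN$.

\begin{proposition}\label{prop:MM}
The map $Q\to\Omega$, $\Sigma\mapsto\Sigma(\Theta)$, induces an isomorphism in cohomology.
\end{proposition}

\begin{proof}
Suppose first that $G$ is trivial. Then $\Omega$ is the complex $\Omega_N$ of germs of $\bmm$-forms at $0\in N$. Fix $i$, and write a form as $\alpha=\alpha'+x_i^{-m_i}dx_i\wedge\alpha''$, where $\alpha'$ and $\alpha''$ do not contain $dx_i$. Let $T_i$ take the Taylor polynomial of degree $m_i-1$ in $x_i$, and put
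$$E_i\alpha=\alpha'|_{x_i=0}+\frac{dx_i}{x_i^{m_i}}\wedge T_i\alpha'',\qquad
h_i\alpha=\int_0^{x_i}\frac{\alpha''-T_i\alpha''}{x_i^{m_i}}\,dx_i .$$
If $d'$ is the differential in the other variables, then $(d\alpha)''=x_i^{m_i}\partial_{x_i}\alpha'-d'\alpha''$. It follows that $dh_i+h_id=\id-E_i$. The $E_i$ are commuting projections, so $E_1\cdots E_r$ is a projection homotopic to the identity. Its image is $\bigotimes_i(\R\oplus dP_i)$, as required.

In general, the coframe dual to \eqref{eq:Aa} consists of the components of $\theta$ and the forms $e_i=(dx_i-a_i(\theta))/x_i^{m_i}$. The elements of $\Omega$ are the $K$-invariant expressions in the $e_i$ and in the $(\g/\fk)^*$-components of $\theta$, with coefficients depending only on $x$. Filter $\Omega$ by the powers of the ideal generated by these components of $\theta$, and filter $Q$ in the same way. Both filtrations are finite and are preserved by the differentials. Modulo this ideal we have
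$$df\equiv\sum_i x_i^{m_i}(\partial_{x_i}f)\,e_i,\qquad de_i\equiv0,\qquad \langle\nabla u,p\rangle\equiv\sum_i x_i^{m_i}(\partial_{x_i}p)\,e_i,$$
while $d\theta$ is quadratic in $\theta$. Hence the associated graded map is obtained from the map $\bigotimes_i(\R\oplus P_i)\to\Omega_N$ of the first paragraph by tensoring with $\Lambda(\g/\fk)^*$ and taking $K$-invariants. Both operations are exact, the second by averaging. So the graded map is an isomorphism in cohomology, and the five lemma finishes the proof.
\end{proof}

Moser's method will need primitives which vanish on the orbit. Let $\Omega^1_0$ consist of the forms in $\Omega^1$ which vanish at $o=[e,0]$ as $\bmm$-forms, and hence along $G/K$. Every $\bmm$-vector field on $G\times_KN$ is tangent to $G/K$. The intrinsic formula for $d$ therefore gives
\begin{equation}\label{eq:vanish}
d\Omega^0\subset\Omega^1_0,\qquad (d\beta)_o=0\quad\text{for }\beta\in\Omega^1_0 .
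\end{equation}
Define the finite-dimensional vector space
$$\mathcal H=\frac{\{\Sigma\in Q^2:\ \delta\Sigma=0\}}{\{\delta b:\ b\in Q^1,\ b|_{\fs}=0\}}.$$

\begin{corollary}\label{cor:H}
The map $\Sigma\mapsto\Sigma(\Theta)$ induces an isomorphism
$$\mathcal H\cong\{\gamma\in\Omega^2:\ d\gamma=0\}/d\Omega^1_0 .$$
The restriction $\Sigma|_{\fs}$ depends only on the class $[\Sigma]\in\mathcal H$.
\end{corollary}

\begin{proof}
A closed form can be written $\gamma=\Sigma(\Theta)+d\beta$. Since $\Theta$ is injective at $(e,0)$ and $\fs$ has a $K$-invariant complement, there is $b\in Q^1$ with $b(\Theta)_o=\beta_o$. Then $\gamma=(\Sigma+\delta b)(\Theta)+d(\beta-b(\Theta))$, which proves surjectivity.

Suppose that $\Sigma(\Theta)=d\beta$ with $\beta\in\Omega_0^1$. By Proposition \ref{prop:MM} we have $\Sigma=\delta b$, and the closed form $\beta-b(\Theta)$ equals $b'(\Theta)+df$ with $\delta b'=0$. By \eqref{eq:vanish}, $b+b'$ vanishes on $\fs$. As $\Sigma=\delta(b+b')$, this proves injectivity. The last assertion follows from \eqref{eq:vanish}.
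\end{proof}

\section{The invariants of an orbit}\label{sec:invariants}

\begin{definition}\label{def:datum}
A \textbf{slice datum} $\D=(K,\mathbf m,\varepsilon,a,[\Sigma],V)$ consists of a normal datum, a class $[\Sigma]\in\mathcal H$, and a finite-dimensional symplectic representation $V$ of $K$, taken up to isomorphism.
\end{definition}

Let $(M,\A,\omega)$, $G$, $z$ and $K$ be as in Theorem \ref{thm:main}, and put $\Orb=G\cdot z$. In this section we attach a slice datum to $z$ and determine how it depends on choices.

\begin{proposition}\label{prop:chart}
There is a defining system $x$ at $z$ which is equivariant for an action $\varepsilon$ of $K$ by signed permutations. Every such system extends to a $K$-equivariant chart $(x,y)$ with values in $N\times\im\rho_z$, such that $dy_z$ is the identity on $\im\rho_z$. The congruences
\begin{equation}\label{eq:a}
\xi_Mx_i\equiv-a_i(\xi)(x_i)\pmod{x_i^{m_i}}
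\end{equation}
define a normal datum $(K,\mathbf m,\varepsilon,a)$.
\end{proposition}

\begin{proof}
Take any defining system $\tilde x$, scaled so that the covectors $(d\tilde x_i)_z$ have length one for a $K$-invariant inner product. The group $K$ permutes the branches through $z$ and preserves their orders. Thus $d(\tilde x\circ k)_z=\varepsilon(k)\,d\tilde x_z$ for a signed permutation $\varepsilon(k)$ preserving $\mathbf m$. The average
$$x=\int_K\varepsilon(k)^{-1}\,(\tilde x\circ k)\,dk$$
is equivariant, has admissible components, and has the same differential at $z$ as $\tilde x$. To obtain $y$, average in the same way a map whose differential at $z$ is an equivariant projection onto $\ker dx_z=\im\rho_z$.

For small $t$ the function $x_i\circ\exp(t\xi)$ is admissible along $Z_i$, and hence so is $\xi_Mx_i$. By Proposition \ref{prop:admissible}, formula \eqref{eq:a} defines $a(\xi)\in\fj$. If we read $a(\xi)$ as a vector field in the chart, it says that $\xi_M+a(\xi)\in\A$. Both $\xi_M$ and $a(\xi)$ normalize $\A$, and $\xi\mapsto-\xi_M$ is a homomorphism. Therefore
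$$[a(\xi),a(\eta)]-a([\xi,\eta])\in\A\cap\fv=\fv_{\mathbf m}.$$
The equivariance of $a$ and the equality $a(\fk)=0$ follow from the equivariance of $x$.
\end{proof}

Fix such a chart $(x,y)$.

\begin{proposition}\label{prop:pullback}
Let $T$ be a manifold, and let $\tau$ map a neighbourhood of $\{0\}\times T$ in $N\times T$ into the chart. Suppose that $x_i\circ\tau=x_i+x_i^{m_i}h_i$, where $1+x_i^{m_i-1}h_i$ is nowhere zero. Then the differential of
$$j_\tau(g,x,t)=g\cdot\tau(x,t)$$
lifts to a smooth bundle map from the algebroid of $\A_a$ to $A$. In particular, $j_\tau$ pulls $\bmm$-forms back to $\bmm$-forms.
\end{proposition}

\begin{proof}
By equivariance it suffices to work along $g=e$. The functions $x_i\circ\tau$ and $x_i$ differ by a unit. So we must show that the image of each generator of $\A_a$ has $x_i$-component in $(x_i^{m_i})$. This is clear for $x_j^{m_j}\partial_{x_j}$ and for vector fields on $T$. For $\xi^L+a(\xi)$ the component is
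$$(\xi_Mx_i)\circ\tau+a(\xi)(x_i\circ\tau)\equiv-a_i(\xi)(x_i)+a_i(\xi)(x_i)=0\pmod{x_i^{m_i}},$$
by \eqref{eq:a} and because $a(\xi)$ preserves the ideal $(x_i^{m_i})$.
\end{proof}

A \emph{transversal} for $x$ is a $K$-equivariant germ $\tau:(N,0)\to(M,z)$ with
$$x_i\circ\tau=x_i+x_i^{m_i}h_i,\qquad h_i(0)=0.$$
An example is $\tau(x)=(x,0)$. For each transversal, $j_\tau^*\omega$ is a closed element of $\Omega^2$. By Corollary \ref{cor:H} it determines a class $[\Sigma]\in\mathcal H$.

\begin{proposition}\label{prop:independent}
The class $[\Sigma]$ does not depend on the transversal.
\end{proposition}

\begin{proof}
Join two transversals by $\tau(x,t)=(1-t)\tau_0(x)+t\tau_1(x)$ in the chart. By Proposition \ref{prop:pullback}, $j_\tau^*\omega$ is a closed invariant $\bmm$-form on $(G\times_KN)\times[0,1]$. Consider the image of $\partial_t$ in $A$ along $g=e$. Its coefficients in the frame \eqref{eq:frame} are, up to units, the differences of the two functions $h_i$ and the components of $y\circ\tau_1-y\circ\tau_0$. All of these vanish at $x=0$. So the primitive given by \eqref{eq:homotopy} lies in $\Omega^1_0$.
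\end{proof}

The last invariant is the symplectic normal space, which is formed in $A_z$:
\begin{equation}\label{eq:V}
F=\rho_z^{-1}(T_z\Orb),\qquad V=F^\omega/(F\cap F^\omega).
\end{equation}
We denote the resulting slice datum by $\D(M,z,x)$. This proves Theorem \ref{thm:main}(i).

We now turn to the dependence on $x$. Consider two normal data with the same group $K$, and a $K$-equivariant reparametrization $\varphi:N\to N'$ with $a'=\varphi_*a$. Then $\id\times\varphi$ carries $\A_a$ to $\A_{a'}$. Let $\varphi_\sharp:P^*\to P'^*$ be the transpose of $\varphi^\sharp$. Decomposing each $p\circ\varphi$ into its three parts gives
$$u'\circ\varphi=\varphi_\sharp u+c+s,$$
where $c\in P'^*$ is $K$-invariant and $s:N\to P'^*$ is smooth and equivariant, with $s(0)=0$. Define
$$\hat\varphi:\gh\to\gh',\qquad\hat\varphi(\xi,w)=(\xi,\ \varphi_\sharp w+\xi\cdot c).$$

\begin{proposition}\label{prop:phi}
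The map $\hat\varphi$ is a $K$-equivariant isomorphism of Lie algebras, and it induces an isomorphism $\hat\varphi^*:\mathcal H'\to\mathcal H$. Under Corollary \ref{cor:H}, this is the pull-back by $\id\times\varphi$.
\end{proposition}

\begin{proof}
The map $\hat\varphi$ preserves brackets because $\varphi_\sharp$ is $\g$-equivariant and $\xi\mapsto\xi\cdot c$ is a $1$-cocycle. It is $K$-equivariant, is the identity on $\fk$, and maps $P^*_{\varpi(i)}$ onto $P_i'^*$. Hence it identifies $Q'$ with $Q$. Moreover,
$$(\id\times\varphi)^*\Theta'=\hat\varphi\,\Theta+(0,\nabla s).$$
The $\bmm$-form $\nabla s$ vanishes at $(e,0)$. So $\hat\varphi(\fs)=\fs'$, and $\hat\varphi^*$ is an isomorphism $\mathcal H'\to\mathcal H$.

On $G\times N\times[0,1]$, the $\bmm$-form $\tilde\Theta=\hat\varphi\,\Theta+(0,\nabla(ts))$ satisfies the Maurer--Cartan equation, since $\nabla$ is flat. For a cocycle $\Sigma'\in Q'^2$, the form $\Sigma'(\tilde\Theta)$ is therefore closed, $G$-invariant and $K$-basic. Its restrictions to the two ends are $(\hat\varphi^*\Sigma')(\Theta)$ and $(\id\times\varphi)^*(\Sigma'(\Theta'))$. As $\tilde\Theta(\partial_t)=(0,s)$ vanishes at $x=0$, the primitive given by \eqref{eq:homotopy} lies in $\Omega_0^1$.
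\end{proof}

\begin{definition}\label{def:equiv}
A slice datum $\D'$ is \textbf{equivalent} to $\D$ if $K'=K$, $V'\cong V$, and there is a $K$-equivariant reparametrization $\varphi:N\to N'$ with
$$a'=\varphi_*a,\qquad\hat\varphi^*[\Sigma']=[\Sigma].$$
\end{definition}

\begin{corollary}\label{cor:change}
As $x'$ runs over the $K$-equivariant defining systems at $z$, the datum $\D(M,z,x')$ runs over exactly the data equivalent to $\D(M,z,x)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:admissible}, there is a unique reparametrization $\varphi$ such that, with $j=\varpi(i)$,
$$x'_i=\varphi_i(x_j)+x_j^{m_j}h_i,\qquad h_i(z)=0.$$
Uniqueness implies that $\varphi$ is equivariant. Applying $\xi_M$ to this formula and using \eqref{eq:a} gives $a'=\varphi_*a$. If $\tau$ is a transversal for $x$, then $\tau'=\tau\circ\varphi^{-1}$ is a transversal for $x'$, and $j_\tau=j_{\tau'}\circ(\id\times\varphi)$. Proposition \ref{prop:phi} now gives $\hat\varphi^*[\Sigma']=[\Sigma]$.

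Conversely, suppose that $\D'$ is equivalent to $\D(M,z,x)$ through $\varphi$. Then $x'=\varphi\circ x$ is an equivariant defining system. Its datum is $\D'$, by what we have just shown and the injectivity of $\hat\varphi^*$.
\end{proof}

\section{Poisson actions of compact Lie groups}

Let $\dim M=2n$. The Poisson bivector $\Pi=\omega^{-1}$ is smooth, and in a chart \eqref{eq:frame} the coefficient of $\Pi^n$ is $\prod x_i^{m_i}$ times a unit. A Poisson diffeomorphism therefore preserves $Z$ and the orders of its branches. If all orders equal one, then $\A$ consists of all vector fields tangent to the branches, so $\A$ is preserved too. For higher orders this fails, but compact groups can be handled by averaging.

We say that $\A$ is \emph{defined by fixed jets} if, along the branches of order $m_i\ge2$, local admissible defining functions have been chosen which agree on overlaps up to sign and modulo $(x_i^{m_i})$. The structures of \cite{scott,HSS} are of this kind.

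\begin{proposition}\label{prop:average}
Suppose that $\A$ is defined by fixed jets, and that a compact Lie group $G$ acts on $M$ preserving $\Pi$. Then $\omega|_{M\setminus Z}$ extends to a symplectic form for a $G$-invariant $\bmm$-structure $\bar\A$ with the same branches and orders. For $\bar\A$ we have $a=0$ at every point.
\end{proposition}

\begin{proof}
For each $g\in G$, the structure $g^*\A$ is defined by fixed jets, and $\omega$ is symplectic for it. Work in a chart \eqref{eq:frame}, and let $Z_i$ be a branch of order $m\geq2$. Let $x_i^g$ represent the jet of $g^*\A$ along $Z_i$, with its sign chosen so that $x_i^g/x_i>0$. Giving $x_i^g$ modulo $(x_i^m)$ is the same as giving $(x_i^g)^{1-m}$ modulo smooth functions. By compactness, we can choose the $x_i^g$ on a common neighbourhood and piecewise smoothly in $g$. Put
$$\bar p_i=\int_G(x_i^g)^{1-m}\,dg .$$
This is $x_i^{1-m}$ times a positive smooth function. Hence $\bar p_i=\bar x_i^{1-m}$ for a defining function $\bar x_i$, which is independent of all choices up to sign and modulo $(x_i^m)$. By invariance of the Haar measure, $G$ preserves this family of jets. For a branch of order one, put $\bar x_i=x_i$ and $\bar p_i=\log|x_i|$.

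Let $\bar\A$ be defined by the conditions $X\bar x_i\in(x_i^{m_i})$. It is a $G$-invariant $\bmm$-structure. Since the jets are preserved, $\xi_M\bar x_i\in(x_i^{m_i})$. Thus $\xi_M\in\bar\A$, which means that $a=0$.

The forms $d\bar p_i$ and $dy_j$ are a coframe for $\bar\A$. We check that $\Pi$ has smooth coefficients in it. Each $d\big((x_i^g)^{1-m}\big)$ is a form for $g^*\A$, so its contraction with $\Pi$ is a smooth vector field. By integration, $\Pi(d\bar p_i,\cdot)$ is smooth, and for a branch of order one this is immediate. It follows that, for $i\neq j$,
$$\Pi(d\bar p_i,d\bar p_j)=f/x_j^{m_j}=f'/x_i^{m_i}$$
with $f$ and $f'$ smooth. The identity $x_i^{m_i}f=x_j^{m_j}f'$ forces $f$ to vanish to order $m_j$ along $Z_j$, so this coefficient is smooth as well. Thus $\Pi$ is a bivector of the algebroid of $\bar\A$. It is non-degenerate because $\Pi^n$ and the determinant of a frame of $\bar\A$ differ by a unit.
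\end{proof}

\section{A $\bmm$-symplectic slice theorem}

We first construct the models.

\begin{definition}[$\bmm$-Symplectic models]\label{def:model}
Let $\D$ be a slice datum. Choose a cocycle $\Sigma$ in its class, and a $K$-invariant splitting
$$\gh=\fk\oplus\fm\oplus\fq\oplus\mathfrak c,\qquad\fk\oplus\fm=\ker(\Sigma|_{\fs}),\qquad\fk\oplus\fm\oplus\fq=\fs .$$
Use it to regard $\fk^*$ and $\fm^*$ as subspaces of $\gh^*$. The \textbf{model} of $\D$ is the $\bmm$-manifold
$$Y_\D=G\times_K(N\times\fm^*\times V),$$
with the action of $G$ by left multiplication and the form $\omega_\D$ induced by \eqref{eq:model}.
\end{definition}

\begin{proposition}\label{prop:model}
The form \eqref{eq:model} descends to $Y_\D$. It is closed and $G$-invariant, and it is non-degenerate on an invariant neighbourhood of the zero section. Moreover, $\D(Y_\D,o,\hat x)=\D$.
\end{proposition}

\begin{proof}
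By Proposition \ref{prop:Theta}, \eqref{eq:model} is a closed $\bmm$-form, invariant under $G$ and $K$. The form $\Theta$ takes the value $-\xi$ on the generator of $\xi\in\fk$. By Cartan's formula, the contractions of this generator with the three terms of \eqref{eq:model} are $0$, $-d\langle\Phi,\xi\rangle$ and $d\langle\Phi,\xi\rangle$. So the form is basic.

Through $\Theta$, the fibre of the algebroid at $o$ is $\fs/\fk\oplus\fm^*\oplus V$. On this fibre
\begin{equation}\label{eq:linear}
\omega_\D\big((\zeta,\nu,v),(\zeta',\nu',v')\big)=\Sigma(\zeta,\zeta')+\langle\nu',\zeta\rangle-\langle\nu,\zeta'\rangle+\omega_V(v,v').
\end{equation}
This is the orthogonal sum of the symplectic spaces $\fq$, $\fm\oplus\fm^*$ and $V$, so it is non-degenerate. We also have $F=\fs/\fk$ and $F^\omega=\fm\oplus V$, so the symplectic normal space is $V$. By Proposition \ref{prop:Aa}, the normal datum of $\hat x$ is the given one. Finally, $\tau(x)=[e,x,0,0]$ is a transversal for $\hat x$, and $j_\tau^*\omega_\D=\Sigma(\Theta)$.
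\end{proof}

This proves Theorem \ref{thm:main}(iii). The next statement contains parts (ii) and (iv). In it, an \emph{isomorphism} is a $G$-equivariant diffeomorphism between invariant neighbourhoods of the orbits which preserves the base points, the $\bmm$-structures and the forms.

\begin{theorem}\label{thm:final}
Let $(M,\A,\omega)$, $G$ and $z$ be as in Theorem \ref{thm:main}, and let $x$ be a $K$-equivariant defining system at $z$. Then $(M,z)$ is isomorphic to $(Y_\D,o)$, where $\D=\D(M,z,x)$, for any choices made in Definition \ref{def:model}. Two such spaces are isomorphic if and only if their slice data are equivalent.
\end{theorem}

\begin{proof}
We work in the chart $(x,y)$ of Proposition \ref{prop:chart}, with the transversal $\tau_0(x)=(x,0)$. By the definition of $[\Sigma]$,
\begin{equation}\label{eq:beta0}
j_{\tau_0}^*\omega=\Sigma(\Theta)+d\beta_0,\qquad\beta_0\in\Omega^1_0 .
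\end{equation}
Put $W=\fm^*\oplus V$.

\emph{Step 1: the linear normal form.} At $o$, the bundle map of $j_{\tau_0}$ sends each $x_i^{m_i}\partial_{x_i}$ to the corresponding element of $\ker\rho_z$. It sends $\xi^L+a(\xi)$ to an element with anchor $\xi_M(z)$. It therefore identifies $\fs/\fk=\fm\oplus\fq$ with $F$. By \eqref{eq:beta0} and \eqref{eq:vanish}, it identifies $\Sigma|_{\fs}$ with $\omega_z|_F$. In particular, $F\cap F^\omega=\fm$.

Identify $V$ with a $K$-invariant complement of $\fm$ in $F^\omega$. Then $\fq$ and $V$ are orthogonal symplectic subspaces of $A_z$. The symplectic space $(\fq\oplus V)^\omega$ has dimension $2\dim\fm$ and contains $\fm$ as a Lagrangian subspace. A $K$-invariant compatible complex structure on it carries $\fm$ to an invariant Lagrangian complement, which $\omega_z$ identifies with $\fm^*$. We obtain a $K$-equivariant isomorphism
$$L:\fs/\fk\oplus W\to A_z$$
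which extends the identification of $\fs/\fk$ with $F$ and pulls $\omega_z$ back to \eqref{eq:linear}.

\emph{Step 2: a slice inducing $L$.} For $w\in W$ put $\ell_i(w)=(dx_i/x_i^{m_i})(Lw)$. Define $\tau:N\times W\to M$ near the origin by
$$x_i\circ\tau=x_i+x_i^{m_i}\ell_i(w),\qquad y\circ\tau=\rho_z(Lw).$$
If $k\in K$ and $x_i\circ k=\pm x_j$, then $\ell_i(kw)=(\pm1)^{1-m_i}\ell_j(w)$. Hence $\tau$ is $K$-equivariant. Since $L(W)$ is a complement of $F$ and $F\supset\ker\rho_z$, the differential of $\tau$ at the origin is an isomorphism onto a complement of $T_z\Orb$.

By the theorem of Palais, $j_\tau$ induces an equivariant diffeomorphism $\Psi$ from a neighbourhood of the zero section of $Y_\D$ onto a neighbourhood of $\Orb$. By Proposition \ref{prop:pullback} and a comparison of determinants, $\Psi$ identifies the two $\bmm$-structures. By construction, the map it induces on the fibre of the algebroid at $o$ is $L$. So the closed invariant form
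$$\gamma=\Psi^*\omega-\omega_\D$$
vanishes at $o$, and hence along the zero section.

\emph{Step 3: Moser's method.} By \eqref{eq:beta0}, the pull-back of $\gamma$ to $G\times_KN=\{w=0\}$ is $d\beta_0$. Apply \eqref{eq:homotopy} to the pull-back of $\gamma$ under $([g,x,w],t)\mapsto[g,x,tw]$. This gives
$$\gamma=d\beta,\qquad\beta=\mathrm{pr}^*\beta_0+\beta_1,$$
where $\mathrm{pr}$ is the projection to $G\times_KN$ and $\beta_1$ is an invariant $\bmm$-form which vanishes where $w=0$. Thus $\beta$ is invariant and vanishes along the zero section.

The forms $\omega_t=\omega_\D+t\gamma$, $0\le t\le1$, are non-degenerate on a common invariant neighbourhood of the zero section. The equation $\iota_{X_t}\omega_t=-\beta$ defines there an invariant $\bmm$-vector field $X_t$, which vanishes on the zero section. Its flow $\psi_t$ exists up to time one near $o$, and by invariance on an invariant neighbourhood of the zero section. The flow is equivariant and preserves the $\bmm$-structure. Since $\frac{d}{dt}\psi_t^*\omega_t=\psi_t^*(\gamma-d\beta)=0$, the map $\Psi\circ\psi_1$ is the required isomorphism.

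\emph{Step 4: classification.} If $f:(M,z)\to(M',z')$ is an isomorphism, then $\D(M',z',x')=\D(M,z,x'\circ f)$. By Corollary \ref{cor:change}, this is equivalent to $\D(M,z,x)$. Conversely, suppose that the two data are equivalent. By the same corollary we can change $x$ so that they become equal. Both spaces are then isomorphic to the same model.
\end{proof}

When $a=0$ the invariants are particularly concrete. In that case $\gh=\g\oplus P^*$, and $\fs$ contains $\g$. A cochain $b\in Q^1$ vanishing on $\fs$ then lies in $P$ and is closed. So $\mathcal H$ is the space of cocycles in $Q^2$. These are the sums
\begin{equation}\label{eq:split}
\Sigma=\sigma+\lambda+\chi .
\end{equation}
Here $\sigma$ is a $K$-invariant $2$-cocycle on $\g$ with $\fk\subset\ker\sigma$. The term $\lambda\in\g^*\otimes P$ is a $K$-equivariant map $\g\to P$ vanishing on $\fk+[\g,\g]$, and $\chi$ is a $K$-invariant element of $\bigoplus_{i<j}P_i\wedge P_j$. Up to normalization, the coefficients of $\lambda$ are the modular weights of \cite{GMPS,MM}.

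\begin{corollary}\label{cor:simple}
Suppose that all poles are simple. Near an orbit, a proper Poisson action is classified by the following linear data at $z$, up to relabelling the branches and changing the signs of the $x_i$: the group $K$, its actions on $N$ and $V$, and the pull-back $\Sigma$ of $\omega_z$ under
$$\g\oplus\R^r\to A_z,\qquad(\xi,t)\mapsto\xi_M+\sum t_i\,x_i\partial_{x_i}.$$
The model is \eqref{eq:model}, with $\Theta=(\theta,dx_1/x_1,\dots,dx_r/x_r)$.
\end{corollary}

\begin{proof}
Poisson diffeomorphisms preserve $\A$ and $\omega$. We have $a=0$ and $\fs=\gh$, so Step 1 above identifies $\Sigma$. A reparametrization is a permutation followed by a rescaling, and the rescaling does not affect $\hat\varphi$. Replacing the scale factors by their signs preserves equivariance.
\end{proof}

\begin{corollary}\label{cor:smooth}
Two models with $r=1$ and $a=0$ are isomorphic if and only if there is an equivariant Poisson diffeomorphism between neighbourhoods of their zero sections which preserves the base points.
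\end{corollary}

\begin{proof}
Let $f$ be such a Poisson diffeomorphism. We show that the data are equivalent. The groups $K$ and the orders $m$ agree. So do the cocycles $\sigma$, because $\sigma(\xi,\eta)$ is the value at $o$ of the smooth function $\omega(\xi_Y,\eta_Y)$.

Let $I=\ker\rho_o$, a line contained in $F$. The tangent space of the symplectic leaf $\mathcal L$ through $o$ is $I^\omega/I$. Its subspace $U=T_o\Orb\cap T_o\mathcal L=(F\cap I^\omega)/I$ has symplectic orthogonal $(F^\omega+I)/I$. It follows that $V\cong U^\omega/(U\cap U^\omega)$. So $V$ depends only on $\Pi$ and the action.

By \eqref{eq:model}, the form $\iota_{\xi_Y}\omega-d(\lambda(\xi))$ is smooth near $o$, and likewise in the second model. The function $\psi(x)=x'(f[e,x,0,0])$ is an equivariant germ of diffeomorphism of the line. Restricting to the curve $x\mapsto[e,x,0,0]$, we see that $\lambda'(\xi)\circ\psi-\lambda(\xi)$ has smooth differential. Hence $\varphi^\sharp\lambda'=\lambda$, where $\varphi$ is the $m$-jet of $\psi$. Since $\chi=0$ for $r=1$, the data are equivalent. The converse is clear.
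\end{proof}

Corollary \ref{cor:simple} proves Theorem \ref{thm:poisson}(i). Proposition \ref{prop:average} and Corollary \ref{cor:smooth} prove (ii), and (iii) is Example \ref{ex:flat} below. We end with some remarks and examples.

\begin{remark}[The moment map]
Suppose that $a=0$, and that $\sigma(\xi,\eta)=\langle\mu_0,[\xi,\eta]\rangle$ for a $K$-invariant $\mu_0\in\g^*$. Regard $\lambda$ as a $\g^*$-valued function of $x$. By \eqref{eq:split}, the model form is
$$-d\langle\mu_0+\lambda(x)+\nu+\Phi(v),\Theta\rangle+\chi(\Theta)+\omega_V .$$
Cartan's formula gives $\iota_{\xi_Y}\omega_\D=d\langle\mu,\xi\rangle$, where $\Ad^*$ is the coadjoint action and
$$\mu[g,x,\nu,v]=\Ad_g^*\big(\mu_0+\lambda(x)+(\nu+\Phi(v))|_{\g}\big).$$
\end{remark}

\begin{remark}[$b$-Symplectic manifolds]\label{rem:BKM}
Let $r=m_1=1$. We regard $\lambda$ as the character $\lambda(\xi)=\omega_z(\xi_M,x\partial_x)$ of $\g$. The orbit is transverse to the leaves of $Z$ exactly when $\lambda\ne0$.

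If $\lambda=0$, then $P^*\subset\ker\Sigma$, and we take $P^*\subset\fm$. Let $y$ be the corresponding coordinate on $\fm^*$. The model form is $\frac{dx}{x}\wedge dy$ plus the form of Theorem \ref{thm:classical}, and $K$ acts on $(x,y)$ through $(\varepsilon,1)$.

If $\lambda\neq0$, put $\fh=\ker\lambda$. Then $\ker\Sigma$ projects isomorphically onto $\ker(\sigma|_{\fh})$. Take $\fq=\fq_0\oplus P^*$, where $\fq_0$ is an invariant complement of $\ker(\sigma|_{\fh})$ in $\g$. The model form becomes
\begin{equation}\label{eq:transverse}
\lambda(\theta)\wedge\frac{dx}{x}+\sigma(\theta)-d\langle\nu+\Phi(v),\theta\rangle+\omega_V .
\end{equation}

Now assume, as in \cite{BKM}, that $G$ is compact and connected, that $Z$ is connected and co-oriented, that the leaf $\mathcal L$ through $z$ is compact, and that $\fh$ acts on $\mathcal L$ by Hamiltonian vector fields. The one-form $\alpha=\omega(\cdot,x\partial_x)$ defining the foliation of $Z$ is closed and invariant, so $\alpha(\xi_M)=\lambda(\xi)$ on all of $Z$. Thus $\fh$ is the Lie algebra of the stabilizer of $\mathcal L$, whose identity component $H$ is compact.

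As $\lambda$ vanishes on $[\g,\g]$, some central circle has a generator $\xi_0$ with $\lambda(\xi_0)\neq0$. We claim that $\xi_0\in\ker\sigma$. The cocycle identity gives $\sigma(\xi_0,[\g,\g])=0$. If $\eta\in\fh$ is central, the function $\omega((\xi_0)_M,\eta_M)$ is locally constant. At a maximum of the Hamiltonian of $\eta$ on $\mathcal L$, the element $\eta$ lies in the isotropy algebra. By Proposition \ref{prop:chart}, $\eta_M$ then vanishes there as a section of $A$. So $\sigma(\xi_0,\eta)=0$, which proves the claim.

Take $\fq_0$ to be the sum of $\R\xi_0$ and a subspace of $\fh$. On the finite cover $(S^1\times H)\times_{K\cap H}(\R\times\fm^*\times V)$, the form \eqref{eq:transverse} is then $\lambda(\xi_0)\,dt\wedge\frac{dx}{x}$ plus the form of Theorem \ref{thm:classical} for $H$. This is the product model of \cite{BKM}.
\end{remark}

\begin{example}\label{ex:torus}
Let $G=\mathbb T^3$, with coordinates $(t,\phi_1,\phi_2)$, act by translations on $\mathbb T^3\times\R$. For an irrational number $\kappa$, put
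$$\omega=dt\wedge\frac{dx}{x}+(d\phi_1+\kappa\,dt)\wedge d\phi_2 .$$
The critical set is compact, its leaves are the tori $\{t=\text{const}\}$, and the action is free and transverse. The kernel of $\sigma$ is spanned by $\partial_t-\kappa\partial_{\phi_1}$, which does not generate a circle. In a product model on which $S^1\times H$ acts factor by factor, the generator of $S^1$ lies in $\ker\sigma$. So no finite cover of this action is such a product near $Z$. The product form therefore needs the assumption that the action is Hamiltonian along a leaf, which is made in \cite[Section 6]{BKM}.
\end{example}

\begin{example}
Take $G=\R/\mathbb Z$, $K=\{e\}$, $\mathbf m=(2)$, $a(\partial_t)=\kappa\,x\partial_x$, $\Sigma=0$ and $V=0$. Then $\fm=\fs$ has dimension two, and the model form is
$$-d\Big(\nu_1\,dt+\nu_2\big(d(x^{-1})+\kappa x^{-1}dt\big)\Big)
=dt\wedge d\nu_1+(d\nu_2-\kappa\nu_2\,dt)\wedge\frac{dx-\kappa x\,dt}{x^2}.$$
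The leaves of $Z$ are given by $d\nu_2=\kappa\nu_2\,dt$. Their linear holonomy along the orbit is $e^\kappa$. For $\kappa\ne0$ the foliation is not defined by a closed one-form, so $Z$ is not cosymplectic near the orbit. The invariant $a$ is thus needed already for circle actions.
\end{example}

\begin{example}
For the trivial group, Theorem \ref{thm:main} is a Darboux theorem, and at a crossing it has moduli. In dimension two, with $\mathbf m=(2,2)$, the models are
$$\sum_{k,l=1}^2c_{kl}\,\frac{dx_1}{x_1^k}\wedge\frac{dx_2}{x_2^l},\qquad c_{22}\neq0 .$$
On polar parts, a substitution in $x_i$ rescales $x_i^{-1}$ and fixes $\log|x_i|$. With the branches labelled, a complete set of invariants is given by the numbers $c_{11}$ and $c_{12}c_{21}/c_{22}$, together with the information of which of $c_{12},c_{21}$ vanish. The value $\omega_z$ sees only $c_{22}$. So for poles of higher order, the linear data of Corollary \ref{cor:simple} do not suffice.
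\end{example}

\begin{example}\label{ex:flat}
On $\R^4$ let $\omega=x^{-2}dx\wedge dy+ds\wedge dt$. For $h\in C_c^\infty(\R)$ flat at $0$, put
$$X_h=h(y)\,\partial_y+h'(y)\,x\partial_x+\partial_t .$$
This vector field is complete. It preserves $\Pi$, since $\iota_{X_h}\omega=d(h/x-s)$. Its flow translates $t$, so it defines a free and proper action of $\R$. The $t$-axis is an orbit, and the Taylor series of the action along it does not depend on $h$.

The leaves of $Z=\{x=0\}$ are the level sets of $y$, and $X_h$ is tangent to them exactly where $h(y)=0$. So the germ of $h^{-1}(0)$ at $0$, up to diffeomorphisms of the line, is an invariant of the Poisson action near the orbit. Every germ of a closed set containing $0$ occurs. In particular, $h=0$ and a flat function with an isolated zero at $0$ give inequivalent actions. This proves Theorem \ref{thm:poisson}(iii).
\end{example}

\end{document}
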